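\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\begin{document}

\title{Maximally efficient encodings for secure quantum communication beyond $W$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shukla, Banerjee and Pathak built maximally efficient protocols of direct quantum
communication by writing $n$ bits on an $n$-qubit $W$ state with Pauli gates, for $n=3,4$.
Such encodings are known for $W$ states of every size. We treat Dicke states with $k\ge2$
excitations. Single-qubit gates write $n$ bits without error on every Dicke state of at most
six qubits, which answers a question of Tanaka, Markham and Murao, and on every real
four-qubit state. For arbitrary $n$, Pauli gates write $n$ bits with error at most $38/n$ if
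$k=2$ and at most $2k^2/n$ if $k$ is odd. The error cannot be removed: for each fixed $k\ge2$,
an error-free Pauli encoding exists for only finitely many $n$. For $k=2$ and $n\ge4$ it
exists exactly when $n=4$ or $n=6$.
\end{abstract}

\section{Introduction}

Quantum cryptography started with the key distribution protocol of Bennett and Brassard
\cite{bb84}. Later protocols, such as those of \cite{pp,dll}, place the message itself on the
qubits. One speaks of deterministic secure quantum communication (DSQC) if the receiver needs
a classical announcement to decode, and of quantum secure direct communication (QSDC)
otherwise. Shukla, Banerjee and Pathak \cite{sbp} observed that these protocols can be
efficient without dense coding. It is enough that single-qubit gates turn an $n$-qubit
resource into $2^n$ distinguishable states. Every signal qubit then carries one bit, which is
the Holevo limit. They tabulated such gates for the $W$ states of three and four qubits, and
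suggested extending the method to other states.

The natural next resources are the Dicke states
\[
 |D_{n,k}\rangle=\binom nk^{-1/2}\sum_{|R|=k}|R\rangle ,
\]
where subsets of $\{1,\dots,n\}$ are identified with vectors of $\F^n$. The case $k=1$ is the
$W$ state. Flipping all qubits exchanges $k$ and $n-k$, so we always take $k\le n/2$. A state
is \emph{locally encodable} if $2^n$ products of single-qubit unitaries map it to an
orthonormal basis. It has a \emph{Pauli basis} if these products can be Pauli strings, as in
\cite{sbp}. We prove the following.

\begin{theorem}\label{exact}
Every Dicke state of at most six qubits is locally encodable, and so is every four-qubit state
with real amplitudes. The states $D_{6,2}$ and $D_{8,3}$ have Pauli bases.
\end{theorem}

\begin{theorem}\label{approx}
Let $k=2$ or let $k$ be odd. For every $n\ge2k$ there are $2^n$ Pauli strings whose images of
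$D_{n,k}$ can be identified by one measurement. The error probability for each image is at most
$38/n$ if $k=2$, and at most $2k^2/n$ if $k$ is odd.
\end{theorem}

\begin{theorem}\label{nogo}
\textup{(a)} For $n\ge4$, $D_{n,2}$ has a Pauli basis if and only if $n=4$ or $n=6$.
\textup{(b)} For every $k\ge2$ there is an $n_0(k)$ such that $D_{n,k}$ has no Pauli basis
when $n\ge n_0(k)$.
\textup{(c)} If $n=2k$, at most $8n+8$ Pauli images of $D_{n,k}$ are mutually orthogonal.
\end{theorem}

Section~\ref{s2} reviews the known encodings and computes the overlaps that we need.
Section~\ref{s3} gives the protocol and proves Theorems~\ref{exact} and~\ref{approx}.
Section~\ref{s4} discusses efficiency and proves Theorem~\ref{nogo}. Section~\ref{s5}
concludes.

\section{Existing encodings using $W$ and Dicke states}\label{s2}

Pauli bases of $W$ states appear in the work of Miyake and Briegel \cite{mb}, and for every
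$n$ in that of Tanaka, Markham and Murao \cite{tmm}. The latter paper is the closest to ours.
It also encodes $D_{4,2}$, and it leaves open whether $D_{6,2}$ is locally encodable. It
further lists $D_{5,2}$ and $D_{6,3}$ as encodable by Pauli strings, using an induction on $n$.
That induction gives equal weights to the two values of the added qubit, which is correct only
when $n=2k$. Theorem~\ref{nogo} shows that neither state has a Pauli basis, and
Theorem~\ref{exact} encodes both with other gates.

Pimpel, Renner and Tavakoli \cite{prt} encoded all real three-qubit states with one fixed set
of Pauli strings. They proved that no fixed set works for all real four-qubit states, and their
numerical searches suggested that some of these states are not encodable at all. Pauwels and
G\"uhne \cite{pg} encoded the explicit candidate of \cite{prt}, and proved that some complex
four-qubit states are not encodable. Theorem~\ref{exact} shows that no real example exists.
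Recent work also covers all three-qubit states \cite{sz} and many bipartite systems \cite{ekw}.

Write $P(x,f)=X^xZ^f$ for $x,f\in\F^n$, and call $(x,f)$ the \emph{label} of this string. The
matrix $P(x,f)$ is real, and it is antisymmetric exactly when $Q(x,f)=x\cdot f$ equals $1$ in
$\F$. Two labels are \emph{skew} if $Q$ equals $1$ on their sum. Strings with skew labels map
every real state to orthogonal states.

The Krawtchouk polynomial is $K_m(z;N)=\sum_{|R|=m}(-1)^{|R\cap u|}$, where $R$ runs over
subsets of an $N$-set and $u$ is any subset of size $z$. Its mean square over uniformly random
$u$ is $\binom Nm$. With $\nu=N-2z$,
\[
 K_1=\nu,\qquad K_2=\tfrac12(\nu^2-N),\qquad K_3=\tfrac16\nu(\nu^2-3N+2).
\]
We use three further facts.
\begin{description}
\item[(K1)] $K_j(z;2j)=0$ if and only if $z$ is odd. This follows from the recurrence
$(N-z)K_m(z+1)=(N-2m)K_m(z)-zK_m(z-1)$.
\item[(K2)] For fixed $m$, $K_m=O(N^{m/2})$ when $\nu=O(\sqrt N)$. If $m$ is even, then
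$K_m\ge-O(N^{m/2})$ for all $z$. Both follow from $(m+1)K_{m+1}=\nu K_m-(N-m+1)K_{m-1}$.
\item[(K3)] For fixed $m\ge4$, there are only finitely many $N$ for which $K_m(z;N)$ has an
integer zero $z\ne N/2$. This is a theorem of Krasikov and Litsyn \cite{kl}. An integer
$z=N/2$ is a zero only for odd $m$. We use (K3) only in Theorem~\ref{nogo}(b), for $k\ge4$.
\end{description}

The images of $D_{n,k}$ under two strings whose labels sum to $(t,u)$ have overlap
$\pm\chi(t,u)$, where $\chi(t,u)=\langle D_{n,k}|P(t,u)|D_{n,k}\rangle$. A $k$-set $R$
contributes to $\chi$ only if it contains exactly half of $t$. So $\chi(t,u)=0$ if $|t|$ is
odd or exceeds $2k$, and for $|t|=2j\le 2k$,
\begin{equation}\label{chi}
 \chi(t,u)=\binom nk^{-1}K_j(|u\cap t|;2j)\,K_{k-j}(|u\setminus t|;n-2j).
\end{equation}
By (K1), the first polynomial vanishes exactly when the labels are skew.

\section{Generalized protocol of DSQC using Dicke states}\label{s3}

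Let $U_a$, $a\in\F^n$, be the encoders of an $n$-qubit state $\psi$.
\begin{description}
\item[Step 1] For each message block $m\in\F^n$, Alice draws a uniform $r\in\F^n$ and prepares
$U_{m+r}\psi$.
\item[Step 2] She inserts one BB84 decoy per signal qubit, at secret positions, and sends
everything to Bob.
\item[Step 3] After Bob confirms receipt, they test the decoys and abort if the test fails.
\item[Step 4] Alice announces $r$.
\item[Step 5] Bob identifies $m+r$ by a joint measurement and recovers $m$.
\end{description}
This is the scheme of \cite{sbp} with a pad in place of particle reordering, so that the
announcement has exactly $n$ bits per block. The decoy test is unchanged. Our results concern
Steps 1 and 5, and we offer no new security proof.

\subsection{How to encode without error?}

Write $Y$ for $XZ$. The eight strings
\begin{equation}\label{oct}
 III,\quad YII,\quad ZYI,\quad ZZY,\quad ZXY,\quad XIY,\quad XYZ,\quad XYX
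\end{equation}
are pairwise skew, because the last seven anticommute and each contains one $Y$. They form the
Hurwitz--Radon family of the octonions, in the form given in \cite{prt}. Our construction lets
them act on the three logical qubits of a stabilizer code.

\begin{lemma}\label{free}
Let $\psi$ be a real state of $n\ge3$ qubits. Let $H$ be a group of $2^{n-3}$ symmetric Pauli
strings, taken up to sign, with $\langle\psi|h|\psi\rangle=0$ for all $h\ne I$ in $H$. Then
$\psi$ has a Pauli basis.
\end{lemma}

\begin{proof}
Identify strings with their labels. Then $H$ is a subspace of dimension $n-3$ on which $Q$
vanishes. By Witt's extension theorem \cite{taylor}, a linear isometry of $Q$ maps the span of
$Z_4,\dots,Z_n$ onto $H$. Let $o_1,\dots,o_8$ be the images of the strings (\ref{oct}), placed
on qubits $1,2,3$. Then $Q(o_a+o_b+h)=1$ for all $a\ne b$ and $h\in H$. Use the $2^n$ labels
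$o_a+h$. Two of them with different $a$ are skew. Two with the same $a$ differ by an element
of $H$, whose expectation value is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
A single-qubit marginal of a real state has its Bloch vector in the $xz$ plane. A real rotation
of qubit 1 therefore makes $\langle X_1\rangle=0$. For four qubits, apply Lemma~\ref{free} with
$H=\{I,X_1\}$. The state $D_{4,2}$ needs no rotation. Product states are trivially encodable and
$W$ states are covered by \cite{tmm}, so only the states in Table~\ref{t1} remain. The
generators listed there commute and are symmetric.

\begin{table}[ht]\centering
\begin{tabular}{|c|l|}\hline
State & Generators of $H$\\\hline
$D_{6,2}$ & $X_1,\quad X_2Z_4Z_5,\quad X_3Z_5Z_6$\\
$D_{8,3}$ & $X_8,\quad X_1X_2\cdots X_7,\quad Z_1Z_2Z_3Z_4,\quad Z_1Z_2Z_5Z_6,\quad Z_1Z_3Z_5Z_7$\\
$D_{5,2}$ & $M_1M_2,\quad M_1M_3$\\
$D_{6,3}$ & $M_1,\quad M_2,\quad M_3$\\\hline
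\end{tabular}
\caption{Groups used in Lemma~\ref{free}. Here $M=(\sqrt3\,Z+X)/2$.}\label{t1}
\end{table}

For $D_{6,2}$, elements with $|t|$ odd have $\chi=0$. The other three nontrivial elements have
two $X$'s and two $Z$'s on different qubits, and $K_1(2;4)=0$. For $D_{8,3}$, a nontrivial
element either has $|t|\in\{1,7,8\}$, so that $\chi=0$, or has $t=0$ and $|u|=4$, where
$K_3(4;8)=0$.

For $D_{5,2}$ and $D_{6,3}$, Eq.~(\ref{chi}) gives $\langle ZZ\rangle=-1/5$,
$\langle XX\rangle=3/5$ and $\langle XZ\rangle=0$ on any two qubits. Hence
$\langle M_iM_j\rangle=0$ for $i\ne j$. Also, $D_{6,3}$ is an eigenvector of $Y^{\otimes6}$,
which anticommutes with $M_i$ and with $M_1M_2M_3$, so these have zero expectation. A real
rotation of qubits $1,2,3$ turns $M$ into $Z$, and Lemma~\ref{free} applies to the rotated
state.
\end{proof}

For example, the 64 encoders of $D_{6,2}$ are the strings $hZ_2^{\alpha}Z_3^{\beta}O$. Here
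$h\in H$ and $O$ is a string of (\ref{oct}) on qubits $4,5,6$. The exponent $\alpha$ is $1$
exactly when $O$ anticommutes with $Z_4Z_5$, and $\beta$ is $1$ exactly when it anticommutes
with $Z_5Z_6$.

\subsection{How to encode for every $n$?}

Bob uses the square-root measurement \cite{haus}. If the encoded states have Gram matrix
$\Gamma$, it identifies state $a$ with probability $((\Gamma^{1/2})_{aa})^2$. Since
$\sqrt y\ge(3y-y^2)/2$ for $y\ge0$, the error is at most
$\delta_a=\sum_{b\ne a}|\Gamma_{ab}|^2$. Independent random Pauli encoders give a mean
$\delta_a$ close to $1$ for $2^n$ messages, and this argument reaches error $\epsilon$ only by
giving up about $\log_2(1/\epsilon)$ bits. The following constructions give up none.

\begin{proof}[Proof of Theorem~\ref{approx} for odd $k$]
Let $B$ be the matrix of a uniformly random tournament, so that $B_{ii}=0$ and
$B_{ij}+B_{ji}=1$ for $i\ne j$. Use the encoders $P(x,Bx)$, $x\in\F^n$. Every message has the
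same $\delta=\sum_{t\ne0}\chi(t,Bt)^2$.

Let $|t|=2j>0$. The restriction of $Bt$ to $t$ has parity $\binom{2j}2\equiv j$. It is uniform
subject to this, because reversing an edge flips two of its entries. Outside $t$, the vector
$Bt$ is uniform and independent of that restriction. By (K1), the mean square of the first
polynomial in (\ref{chi}) is $0$ for odd $j$ and $2\binom{2j}j$ for even $j$. Thus
\[
 \mathbb E\,\delta
 =2\sum_{j\ge2\ \rm even}\frac{\binom n{2j}\binom{2j}j\binom{n-2j}{k-j}}{\binom nk^2}
 =2\sum_{j\ge2\ \rm even}\frac{\binom kj\binom{n-k}j}{\binom nk}.
\]
The last sum is the probability that two independent uniform $k$-sets $R,R'$ have
$|R\setminus R'|$ even and positive. As $k$ is odd, this requires $R\cap R'\ne\emptyset$, which
has probability at most $k^2/n$. Some $B$ therefore has $\delta\le2k^2/n$.
\end{proof}

For $k=1$ the sum is empty, and the known exact $W$ bases are recovered. The role of odd $k$ is
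familiar from the Sachdev--Ye--Kitaev model, where a sum of odd products of Majorana operators
is nearly proportional to a unitary \cite{ftw}. For $k=2$ we replace the matrix $B$ by the
gradient of a cubic form. Cubic twistings of this kind are due to Morier-Genoud and Ovsienko
\cite{mgo}.

\begin{proof}[Proof of Theorem~\ref{approx} for $k=2$]
Take $\mu=2^d$ with $n\le\mu<2n$. Give the qubits independent uniform colours
$\sigma(i)\in\F^d$. Let $y_\lambda(x)$ be the parity of $x$ on the qubits of colour $\lambda$.
In each affine plane of $\F^d$ choose three points $a,b,c$, and let $\Phi(y)=\sum y_ay_by_c$,
with one term for each plane. Put $f(x)_i=(\partial\Phi/\partial y_{\sigma(i)})(y(x))$.
Expanding each monomial gives
\begin{equation}\label{cubic}
 (f(x)+f(x+t))\cdot t=\Phi(y(t)).
\end{equation}
Let $V=\{x:\sum_ix_i\sigma(i)=0\}$, and put $(u_\xi)_i=\xi\cdot\sigma(i)$ for $\xi\in\F^d$. Use
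the labels $(x,f(x)+u_\xi)$, with $\xi\in\F^d$ and with $x$ in a set of $2^n/\mu$ elements of
$V$. Note that $u_\xi\cdot t=0$ for $t\in V$.

Only differences $t\in V$ of weight $0$, $2$ or $4$ matter. If $t$ has four distinct colours,
they form a plane. Three points determine their plane, so $\Phi(y(t))=1$, and the labels are
skew by (\ref{cubic}). Otherwise $y(t)=0$ and $f(x+t)=f(x)$. Hence every $\delta_a$ is at most
the sum of $\chi(t,u_\xi)^2$ over all $(t,\xi)\ne(0,0)$ with $y(t)=0$.

Put $C=\binom n2$. For $\xi\ne0$, the vector $u_\xi$ is uniform outside $t$, even after we
condition on the colours in $t$. By (\ref{chi}), the weights $0$, $2$ and $4$ contribute in
expectation at most
\[
 \frac{\mu-1}{C}\le\frac4n,\qquad
 \frac C\mu\cdot\frac{4[(n-2)^2+(\mu-1)(n-2)]}{C^2}\le\frac{16}n,\qquad
 \frac{3\binom n4}{\mu^2}\cdot\mu\cdot\frac{36}{C^2}\le\frac{18}n .
\]
Some colouring therefore has $\delta_a\le38/n$ for all $a$.
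\end{proof}

\section{Efficiency analysis}\label{s4}

The efficiencies used in \cite{sbp} are $\eta_1=c/q$ and Cabello's $\eta_2=c/(q+b)$ \cite{cab},
for $c$ message bits, $q$ qubits and $b$ announced bits. Our protocol has $c=b=n$ and $q=2n$.
So all the states of Theorems~\ref{exact} and~\ref{approx} attain $\eta_1=1/2$ and
$\eta_2=1/3$, the values that \cite{sbp} identifies as maximal for DSQC with one decoy per
signal qubit. Table~\ref{t2} compares the available resources.

\begin{table}[ht]\centering
\begin{tabular}{|l|l|l|c|}\hline
Source & States carrying $n$ bits & Gates & Error\\\hline
\cite{sbp} & $D_{3,1}$, $D_{4,1}$ & Pauli & 0\\
\cite{tmm} & $D_{n,1}$, $D_{4,2}$ & Pauli & 0\\
\cite{sz} & all three-qubit states & single-qubit & 0\\\hline
Theorem~\ref{exact} & $D_{6,2}$, $D_{8,3}$ & Pauli & 0\\
Theorem~\ref{exact} & $D_{5,2}$, $D_{6,3}$, all real four-qubit states & single-qubit & 0\\
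Theorem~\ref{approx} & $D_{n,2}$ & Pauli & $\le38/n$\\
Theorem~\ref{approx} & $D_{n,k}$, $k$ odd & Pauli & $\le2k^2/n$\\\hline
\end{tabular}
\caption{Encodings with one bit per signal qubit.}\label{t2}
\end{table}

We now prove Theorem~\ref{nogo}, which limits what Pauli gates can achieve without error. No
group structure is assumed for the encoders.

\subsection{What does a Pauli basis require?}

Let $k\ge2$, and let $A$ be the set of labels of a Pauli basis of $D_{n,k}$. Put
$A_x=\{f:(x,f)\in A\}$, and call $x$ \emph{occupied} if $\mu=|A_x|>0$. At an occupied $x$ define
the \emph{columns} $v_i=((-1)^{f_i})_{f\in A_x}\in\{\pm1\}^\mu$, and put
\[
 E_x(t)=\frac1\mu\sum_{f\in A_x}(-1)^{f\cdot t},\qquad
 V_x=\{t:\ |t|\text{ even},\ E_x(t)=\pm1\},\qquad G_x=\sum_iv_iv_i^T .
\]
A \emph{class} at $x$ is a maximal set of coordinates with parallel columns. The set $V_x$ is a
subspace, and it contains every even subset of a class. If there is only one class then
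$\mu=1$, since $f$ and its complement encode the same state.

The matrix $G_x$ has diagonal entries $n$. By (\ref{chi}), its other entries have the form
$n-2z$ with $K_k(z;n)=0$. When the columns are pairwise parallel or orthogonal, they are
eigenvectors of $G_x$, and its nonzero eigenvalues are $\mu$ times the class sizes.

Call a weight $2j$, with $1\le j\le k$, \emph{rigid} if $K_{k-j}(z;n-2j)$ has no integer zero.
The weight $2k$ is always rigid, and so is $2k-2$ when $n$ is odd.

\begin{lemma}\label{rigid}
Let $x$ be occupied and let $|t|$ be rigid. Then $E_x(t)\in\{0,\pm1\}$, and $x+t$ is occupied
if and only if $t\in V_x$. In that case every label at $x$ is skew to every label at $x+t$.
\end{lemma}

\begin{proof}
By (\ref{chi}), $\chi(t,u)\ne0$ whenever $u\cdot t=0$. So if $x+t$ is occupied, all the labels
in question are skew, and $f\cdot t$ is constant on $A_x$.

The projectors on the basis states sum to the identity. Taking the trace against $P(t,u)$ gives
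$\sum_yh(y)(-1)^{y\cdot u}=0$ for all $u$ with $u\cdot t=0$, where
$h(y)=\sum_{f\in A_y}(-1)^{f\cdot t}$. Fourier inversion gives $h(y)+h(y+t)=0$. So $E_x(t)=0$
if $x+t$ is not occupied.
\end{proof}

The next lemma extends a six-string parity argument of \cite{prt}.

\begin{lemma}\label{parity}
Attach labels $(x_a,f_a)$ to the vertices of a graph, with $\sum_{b\sim a}(x_a+x_b)=0$ at every
vertex $a$. Then the number of edges that join skew labels is even.
\end{lemma}

\begin{proof}
The sum of $(f_a+f_b)\cdot(x_a+x_b)$ over the edges is
$\sum_af_a\cdot\sum_{b\sim a}(x_a+x_b)=0$.
\end{proof}

A \emph{pair} is a vector of weight two. A \emph{triangle} consists of the three pairs inside a
triple, and these sum to zero. The following graphs, and their translates, satisfy the
hypothesis of Lemma~\ref{parity} and have an odd number of edges. So their edges cannot all be
skew.
\begin{description}
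\item[(G1)] The complete graph on six vectors with sum zero (15 edges).
\item[(G2)] The complete tripartite graph on three triangles in disjoint triples (27 edges).
\item[(G3)] The 21 pairs of a 7-set, joined when disjoint (105 edges). The ten neighbours of a
vertex sum to zero.
\end{description}

We also need to control $E_x(r)$ for small sets $r$. Let $|r|=2j$. Suppose some $t\in V_x$ has
$|t|=2k$ and $|t\cap r|=j$. Then $|t+r|=2k$, so $E_x(r)=\pm E_x(t+r)\in\{0,\pm1\}$. By
Lemma~\ref{rigid}, the number of such $t$ is
\begin{equation}\label{count}
 \sum_{|t|=2k,\ |t\cap r|=j}E_x(t)^2=\frac1{\mu^2}\sum_{f,f'\in A_x}
 K_j(|(f+f')\cap r|;2j)\,K_{2k-j}(|(f+f')\setminus r|;n-2j).
\end{equation}

\begin{lemma}\label{group}
Suppose that $G_x$ is invertible and that $E_x(r)\in\{0,\pm1\}$ for $|r|=2,4$. Then $\mu=2^d$
for some $d$, and there are $\mu$ classes. They can be named by the elements of $\F^d$ so that
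an even set lies in $V_x$ exactly when the names of its coordinates sum to zero.
\end{lemma}

\begin{proof}
The entrywise products $w_i=v_1v_i$ are pairwise parallel or orthogonal, and they span
$\mathbb R^\mu$. So there are $\mu$ classes. The inner product of $w_iw_j$ with each $w_l$ is
$0$ or $\pm\mu$, and it cannot always be $0$. Hence $w_iw_j=\pm w_l$ for some $l$, and the $w_i$
form an elementary abelian $2$-group modulo signs. For even $t$ we have
$\prod_{i\in t}v_i=\prod_{i\in t}w_i$, which gives the last claim.
\end{proof}

\subsection{Half filling and even $k$}

\begin{proof}[Proof of Theorem~\ref{nogo}(c)]
Split an orthogonal family into four parts according to the parities of $|x|$ and $|f|$. For
$n=2k$, Eq.~(\ref{chi}) and (K1) show that the labels within a part are pairwise skew. The
matrix with entries $1+(x_a+x_b)\cdot(f_a+f_b)$ is then an identity matrix over $\F$. Expanding
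the product shows that its rank is at most $2n+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}(b) for even $k\ge4$]
For large $n$, (K3) gives $|A_x|\le1$ for all $x$. Since $|A|=2^n$, every $x$ is occupied.
Replace each of the seven coordinates in (G3) by $k/2$ coordinates. All edges then have length
$2k$ and are skew, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}(a)]
Section~\ref{s3} gives bases for $n=4,6$. Let $n=5$ or $n\ge7$, and fix an occupied $x$. If
$\mu>1$, then $n=s^2$ for an integer $s$, and the off-diagonal entries of $G_x$ are $\pm s$. The
eigenvalue arguments below are standard for equiangular lines \cite{ls}.

\emph{Odd $n$.} The weights $2$ and $4$ are rigid. It suffices to find two triangles with no
common pair, each inside a class. Their six pairs, translated by $x$, are occupied and form a
copy of (G1) with all edges skew. If $\mu=1$, take two triples that share one coordinate.

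Suppose $\mu>1$. There are then orthogonal columns, so $\mu$ is even. Complementing some $f$ if
necessary, we may assume that all $f\in A_x$ have even weight. All entries of $G_x$ are then
$1$ modulo $4$, so $G_x=(n-\varepsilon s)I+\varepsilon sJ$ for one sign $\varepsilon$, where $J$
is the all-ones matrix. Hence $\mu-1$ classes have size $s(s-\varepsilon)/\mu$. If
$\varepsilon=-1$, positivity of $G_x$ gives $\mu\le s+1$. If $\varepsilon=1$, then $s\ge5$ and
Lemma~\ref{group} makes $\mu$ a power of two, so $\mu$ divides $s-1$. In either case we obtain
one class of size at least $6$ when $\mu=2$, and three classes of size at least $3$ when
$\mu\ge4$. The triangles exist.

\emph{Even $n$, not a square.} Every point is occupied, and (G3) gives a contradiction.

\emph{Even $n=s^2\ge16$.} We claim that there are at most $s$ classes. If $\mu$ is odd, then
$E_x$ never vanishes. By Lemma~\ref{rigid}, $V_x$ contains all $4$-sets, and there is one class.

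Let $\mu$ be even. Modulo $2$, the matrix $G_x/s$ equals $J-I$, whose square is $I$. So $G_x$ is
invertible and $\mu\le n$. Consider (\ref{count}) with $j=1$. The terms with $f=f'$ equal
$(n-2)(n-3)(n-4)/3$. Substituting in $K_1$ and $K_3$ shows that each other term is $0$ or
$(\pm2s(n-10)-24)/3$. For $n\ge16$,
\[
 (n-1)\,(2s(n-10)+24)\le\tfrac12(n-1)(n-3)(n-4)<(n-2)(n-3)(n-4).
\]
So (\ref{count}) is positive and Lemma~\ref{group} applies. Each entry of $G_xv_i$ is $s$ times
an odd integer, so the same holds for $\mu$ times any class size. As $\mu$ is a power of two, it
divides $s$. This proves the claim.

Since $n-6>2s$ and $n-9>s$, we can greedily choose three triples and a pair $p_0$, all disjoint
and each inside a class. For $p$ in the three triangles, $p_0+p$ lies in $V_x$ and has weight
$4$. The nine points $x+p_0+p$ are thus occupied. They form a copy of (G2) with all edges skew,
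which is impossible.
\end{proof}

\subsection{Odd $k$}

It remains to prove Theorem~\ref{nogo}(b) for odd $k\ge3$. Throughout, $n$ is large and implied
constants depend only on $k$. We show that the classes can be neither large nor all small.

\begin{lemma}\label{struct}
The hypotheses of Lemma~\ref{group} hold at every occupied point.
\end{lemma}

\begin{proof}
For $k\ge5$, (K3) gives $G_x=nI$. For $k=3$, either $G_x=nI$, or $s=\sqrt{3n-2}$ is an integer
and $G_x=nI+sN$ with $N$ an integer matrix. A rational eigenvalue of $N$ is an integer, whereas
$s$ does not divide $n$. So $G_x$ is invertible in all cases, $\mu\le n$, and the off-diagonal
entries of $G_x$ are $O(\sqrt n)$.

Take $j=1$ or $2$ in (\ref{count}). The terms with $f=f'$ contribute $\Theta(n^{2k-j}/\mu)$. By
(K2), the others contribute $O(n^{k-j/2})$. The first quantity dominates, since $k-j/2\ge2$.
\end{proof}

\begin{lemma}\label{bal}
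Let $T\in V_y$ have weight $2k-2$. If $(y,f)$ and $(y+T,f')$ belong to $A$ and are not skew,
then $\sum_{l\in L\setminus T}(-1)^{f_l+f'_l}=0$ for every class $L$ at $y$.
\end{lemma}

\begin{proof}
Since $T\in V_y$, no label at $y$ is skew to $(y+T,f')$. Equation~(\ref{chi}) gives
$\sum_{l\notin T}(-1)^{f'_l}v_l=0$. Different classes have orthogonal columns, so the sum
vanishes on each class separately.
\end{proof}

\begin{lemma}\label{prop}
Let $C\subseteq V_x$ be a subspace containing a word of weight $2k$. Suppose that for every such
word $t$, the set $\Theta_t=\{t'\in C:|t'|=|t+t'|=2k\}$ spans $C$. Then every $y\in x+C$ is
occupied and has $C\subseteq V_y$.
\end{lemma}

\begin{proof}
For $t'\in\Theta_t$, the points $x+t$ and $x+t'$ are occupied and at distance $2k$. So $V_{x+t}$
contains $t+\Theta_t=\Theta_t$, and hence $C$. Now iterate, noting that the words of weight $2k$
span $C$.
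\end{proof}

\begin{lemma}\label{small}
There is an $m_0(k)$ such that every class at every occupied point has fewer than $m_0$
elements.
\end{lemma}

\begin{proof}
Let $L$ be a class at $x$ whose size $m$ is large in terms of $k$. Translating $A$, assume $x=0$
and $0\in A_0$. Let $C$ consist of the even subsets of $L$. Differences of elements of
$\Theta_t$ generate the even subsets of $t$ and of $L\setminus t$. Each element meets $t$ in an
odd number $k$ of points. So $\Theta_t$ spans $C$, and Lemma~\ref{prop} applies. Choose a label
at each $y\in C$, and let $f(y)$ be its second component restricted to $L$, with $f(0)=0$. All
pairs below lie in $L$.

\emph{The map $f$ is nearly additive.} Let $p,p'$ be disjoint pairs, let
$\Pi=\{y,y+p,y+p',y+p+p'\}\subset C$, and put $\omega=\sum_{z\in\Pi}f(z)$. Since $\Pi$ sums to
zero,
\[
 \sum_{z\in\Pi}(f(z)+f(y'))\cdot(z+y')=\omega\cdot y'+\text{const}\qquad(y'\in C).
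\]
Obtain $y'$ from $y$ by flipping one coordinate of $p$, one of $p'$, and any $2k-2$ others. It
is at distance $2k$ from all four points, so the left side is $0$. Therefore $\omega$ is
constant on $p$, on $p'$, and on the rest of $L$. Summing such relations, we find for a union $t$
of disjoint pairs $p_1,\dots,p_w$ that
\begin{equation}\label{add}
 f(t)+\sum_if(p_i)\in\operatorname{span}\{p_1,\dots,p_w,L\}.
\end{equation}
Put $\gamma(p)=f(p)\cdot p$ and $\beta(p,p')=f(p)\cdot p'+f(p')\cdot p$. The dot product of
(\ref{add}) with $t$ gives
\begin{equation}\label{quad}
 f(t)\cdot t=\sum_i\gamma(p_i)+\sum_{i<j}\beta(p_i,p_j).
\end{equation}
For $w=k$, this equals $1$ by Lemma~\ref{rigid}.

\emph{Many labels at distance $2k-2$ are not skew to $(0,0)$.} Take $w=k$, replace $p_1$ by
$p_1'$ and $p_2$ by $p_2'$ in all four ways, and add. This gives
\[
 \beta(p_1,p_2)+\beta(p_1',p_2)+\beta(p_1,p_2')+\beta(p_1',p_2')=0
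\]
whenever $p_1\cup p_1'$ is disjoint from $p_2\cup p_2'$. Fix triangles $\Delta_1,\Delta_2$ in
disjoint triples, and put $\alpha_i=\sum_{p\in\Delta_i}f(p)$. Summing over $p_1'\in\Delta_1$ and
$p_2'\in\Delta_2$ gives $\beta(p_1,p_2)=\alpha_2\cdot p_1+\alpha_1\cdot p_2$ for disjoint pairs
that avoid both triples.

Choose $L'\subset L$ avoiding the triples, of size $m'\ge(m-6)/4$, on which $\alpha_1$ and
$\alpha_2$ are constant. Then $\beta=0$ for disjoint pairs in $L'$. By (\ref{quad}), $\gamma$
sums to $1$ over any $k$ disjoint pairs of $L'$, so $\gamma=1$ there. Hence
$f(T)\cdot T=k-1=0$ for every $T\subset L'$ of size $2k-2$. Lemma~\ref{bal} gives
\begin{equation}\label{zero}
 \sum_{l\in L\setminus T}(-1)^{f(T)_l}=0\qquad(T\subset L',\ |T|=2k-2).
\end{equation}

\emph{These equations are inconsistent.} Write $\approx$ for equality up to complementation and
$O(1)$ coordinates. Let $o,o',o''$ be the points of the first triple, and write $ij$ for the
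pair $\{i,j\}$. For distinct $i,j\in L'$, applying (\ref{add}) to two splittings of a $4$-set
gives
\[
 f(ij)+f(oo')\approx f(io)+f(jo'),\qquad f(jo')+f(oo'')\approx f(jo)+f(o'o'').
\]
So $f(ij)\approx f(io)+f(jo)+\alpha_1$. As $k-1$ is even, $f(T)\approx\sum_{i\in T}f(io)$. With
$e_{li}=(-1)^{f(io)_l}$, Eq.~(\ref{zero}) becomes
$\sum_{l\in L}\prod_{i\in T}e_{li}=O(1)$. Square this and sum over $T$. If $z_{ll'}$ counts the
$i\in L'$ with $e_{li}\ne e_{l'i}$, then (K2) yields
\[
 O(m^{2k-2})=\sum_{l,l'\in L}K_{2k-2}(z_{ll'};m')\ge m\binom{m'}{2k-2}-O(m^{k+1}).
\]
This fails for large $m$, because $2k-1>k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}(b) for odd $k$]
Fix an occupied $x$. By Lemmas~\ref{group}, \ref{struct} and~\ref{small}, it has
$\mu=2^d\ge n/m_0$ classes. Choose one coordinate from each class, and identify these
coordinates with $\F^d$. Their even subsets with sum zero form the extended Hamming code
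$C\subseteq V_x$. Its dual consists of the affine functions on $\F^d$.

\emph{Lemma~\ref{prop} applies to $C$.} Let $t\in C$ have weight $2k$, and let $u:\F^d\to\F$ be
orthogonal to $\Theta_t$. We must show that $u$ is affine. The elements of $\Theta_t$ are the
unions of a $k$-set $R\subset t$ with a $k$-set outside $t$ that has the same sum.

Fix $R$ and $k-3$ points outside $t$. Then, for some fixed $g\in\F^d$, the value of
$u(a)+u(b)+u(a+b+g)$ is constant for all but $O(\mu)$ choices of $(a,b)$. We use the Fourier
argument of linearity testing \cite{bchks}. The Fourier coefficients $\hat u$ of $(-1)^u$
satisfy $|\sum_\xi(-1)^{\xi\cdot g}\hat u(\xi)^3|\ge1-O(1/\mu)$. By Parseval's identity, some
$|\hat u(\xi)|$ is at least $1-O(1/\mu)$. After subtracting an affine function, $u$ therefore
has $O(1)$ points in its support.

Every $R$ can be completed to an element of $\Theta_t$ by points outside this support. So
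$u\cdot R=0$ for all $R$, and $u$ vanishes on $t$ because $k$ is odd. For $z\notin t$, choose $R$
whose sum is not $z$, and complete it by $z$ and by $k-1$ other points outside the support. This
gives $u(z)=0$, as required.

\emph{The code contains a copy of \textup{(G1)} with distances $2k-2$ and $2k$.} Consider a
multigraph on six vertices, and take its edges as coordinates. The six vertex stars sum to zero.
The distance between two stars is the size of the cut around their two vertices. For $k=3$, use
the wheel with five spokes, whose cuts of this kind have sizes $4$ and $6$. For $k=5$, use the
complete graph with the edges of one triangle doubled, which gives $8$ and $10$. Adding a
complete graph raises every distance by $8$, so all odd $k\ge3$ are covered.

The differences of the stars form an even code $C_0$ of minimum distance at least $4$. The unit
vectors are distinct modulo $C_0$. Embedding the quotient space in $\F^d$ therefore places $C_0$
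inside $C$.

\emph{Some placement has only skew edges.} Apply a uniformly random affine permutation of
$\F^d$ to this copy of (G1), and add an independent uniform element of $x+C$. All six points are
occupied, and all edges of length $2k$ are skew. Consider an edge from $y$ to $y+T$ with
$|T|=2k-2$. We have $T\in C\subseteq V_y$, and the random set $T$ is independent of $y$.

Suppose some labels on this edge are not skew. By Lemma~\ref{bal}, every class at $y$ has an
even number of coordinates outside $T$. So either two points of $T$ lie in one class at $y$, or
the classes of odd size at $y$ are exactly the $2k-2$ classes met by $T$. Classes have fewer
than $m_0$ elements and the affine group is doubly transitive, so both events have probability
$O(1/\mu)$. For large $n$, some placement therefore has all 15 edges skew. This contradicts
Lemma~\ref{parity}.
\end{proof}

\section{Conclusions}\label{s5}

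The maximally efficient encoding of \cite{sbp} extends well beyond $W$ states. It can be carried
out exactly on all Dicke states of up to six qubits and on all real four-qubit states. With
vanishing error, Pauli gates suffice for two excitations and for any odd number $k=o(\sqrt n)$
of excitations. Among Dicke families with fixed $k\ge1$, however, only the $W$ states have exact
Pauli bases for infinitely many $n$.

Three questions remain. Our bound $n_0(k)$ is not explicit for $k\ge3$, and we do not know
whether $D_{4,2}$, $D_{6,2}$ and $D_{8,3}$ are the only exceptions. Theorem~\ref{approx} does not
cover even $k\ge4$. Finally, Theorem~\ref{nogo} concerns Pauli gates only. The states $D_{5,2}$
and $D_{6,3}$ show that other single-qubit gates can do more, and their power for large $n$ is
open.

\end{document}
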